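# Equivariant symbol calculus on all flag manifolds and regular parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Ovsienko proved that differential operators on $\lambda$-densities have a unique $\mathfrak{sl}_{n+1}$-equivariant total symbol. We prove existence for every flag manifold $G/P$ of a real semisimple group and every homogeneous line bundle, with no exceptional weights. The result also holds on every regular curved geometry modelled on $G/P$. On the flat model we count all equivariant symbol maps and determine exactly when there is only one. For half-densities we solve the existence and extension problems posed by R. Brylinski. The key new fact is that the modules induced from symmetric powers of the nilradical of $\mathfrak p$ are projective in parabolic category $\mathcal O$.

## 1. Introduction

A *quantization of order $k$* is a linear right inverse of the principal symbol map on differential operators of order $\le k$. Quantizations of all orders give a bijection from symbols to operators, whose inverse is a *total symbol map*.

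### 1.1. Previous results

Lecomte and Ovsienko [LO] proved that, for every $\lambda$, operators on $\lambda$-densities on $\mathbb R^n$ have a unique $\mathfrak{sl}_{n+1}$-equivariant total symbol map, and that this map is differential. The conformal analogue is due to Duval, Lecomte and Ovsienko [DLO]. Other flat models with abelian nilradical were treated by Boniver and Mathonet [BM]. Curved projective and conformal versions are due to Bordemann [Bo] and Mathonet–Radoux [MR], among others.

The most general theorem of this kind is that of Čap and Šilhan [ČŠ]. It covers all curved geometries with **abelian nilradical** and all irreducible bundles, outside a finite set of critical weights in each order. Conley and Grantcharov [CG] analysed critical weights in the projective case and related them to injective objects of category $\mathcal O$.

For non-abelian nilradicals much less is known. Conley and Ovsienko [CO] treated the flat contact projective case. Kroeske [Kr] constructed invariant bilinear operators on parabolic geometries away from certain excluded weights. Brylinski [Br] posed the problem of equivariant quantization for half-densities on an arbitrary real flag manifold. She quantized the $G$-finite symbols and proposed extending the result to all smooth symbols. To my knowledge both the existence and the extension problem have remained open.

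The standard method separates symbols of different degrees by Casimir eigenvalues. As we shall see, for most $G/P$ such a separation is impossible for operators from a line bundle to itself.

### 1.2. Setting

Let $G$ be a real semisimple Lie group and $P$ a parabolic subgroup with finitely many components. Write $\mathfrak g\supset\mathfrak p$ for their complexified Lie algebras. We use the usual grading:
$$\mathfrak g=\bigoplus_i\mathfrak g_i,\qquad \mathfrak p=\mathfrak l\oplus\mathfrak u,\qquad \mathfrak l=\mathfrak g_0,\qquad \mathfrak u=\mathfrak g_{>0}\cong(\mathfrak g/\mathfrak p)^*.$$
Here $\mathfrak g_1$ generates $\mathfrak u$, and a real element $Z\in\mathfrak l$ acts by $i$ on $\mathfrak g_i$.

Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak l$ and a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n\subset\mathfrak p$, whose roots are the positive ones. For a parabolic $\mathfrak q\supset\mathfrak b$, let $\rho_{\mathfrak q}$ be half the sum of the roots of its nilradical. Put $\rho=\rho_{\mathfrak b}$ and $\rho_{\mathfrak l}=\rho-\rho_{\mathfrak p}$. A weight is *dominant* if its values on positive coroots are real and nonnegative. Integrality is not required.

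All $P$-modules and $\mathfrak p$-modules are complex, locally finite and semisimple over $\mathfrak l$. Let $\mathcal O^{\mathfrak p}$ be the category of finitely generated $\mathfrak g$-modules that are $\mathfrak p$-modules in this sense. Put $\operatorname{Ind}F=U(\mathfrak g)\otimes_{U(\mathfrak p)}F$.

**Definition.** A finite-dimensional $\mathfrak p$-module $E$ is *admissible* if each composition factor of $E^*$, with highest weight $\nu$, satisfies one of the following:

- **(a)** it is one-dimensional and $\nu$ is dominant;
- **(b)** $\nu+\rho_{\mathfrak l}$ is dominant.

In particular, the trivial module is admissible.

A Cartan geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$ is *regular* if its curvature function takes values in the $P$-submodule
$$K\subset\Lambda^2(\mathfrak g/\mathfrak p)^*\otimes\mathfrak g$$
spanned by the positive eigenspaces of $Z$. This is the standard condition [ČS]. It holds for $G/P$ and for the canonical geometries of projective, conformal, nondegenerate hypersurface-type CR, quaternionic contact, path and $(2,3,5)$ structures.

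We use the same letter for a finite-dimensional $P$-module and its associated bundle. For two such modules $V,W$, the principal symbols of order $k$ of operators $\Gamma(V)\to\Gamma(W)$ are the sections of
$$\Sigma_k=S^k(\mathfrak g/\mathfrak p)\otimes V^*\otimes W .$$

### 1.3. New results

**Theorem A (existence).** *Let $(G,P)$ be arbitrary and let $V^*\otimes W$ be admissible. For every $k$ there is a quantization*
$$Q:\Gamma(\Sigma_k)\longrightarrow \operatorname{Diff}^{\le k}(V,W)$$
*on all regular Cartan geometries of type $(G,P)$, given by one universal formula. The section $Q(a)s$ is bilinear in finitely many derivatives of $a$ and $s$, and polynomial in the curvature and its derivatives. In particular, $Q$ commutes with local isomorphisms of geometries and is $G$-equivariant on $G/P$.*

The fibre of the bundle of $\delta$-densities has weight $2\delta\rho_{\mathfrak p}$. So Theorem A applies, in all orders, to:

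1. operators from any natural line bundle to itself, for example $\lambda$-densities for any $\lambda\in\mathbb C$;
2. operators from $\lambda$-densities to $(\lambda+\delta)$-densities, for any $\delta\le0$;
3. arbitrary $V,W$ with real weights, after twisting $W$ by $\delta$-densities with $\delta\le\delta_0(V,W)$, where $\delta_0$ is independent of the order.

Let $\Omega\cong\mathbb R^n$ be the big cell of $G/P$.

**Theorem B (classification).** *Let $V^*\otimes W$ be admissible.*

1. *Every $\mathfrak g$-equivariant quantization of order $k$ on $\Omega$ is a differential operator in the symbol. These quantizations form a nonempty affine space of dimension*
$$d_k=\sum_{j<k}\dim\operatorname{Hom}_{\mathfrak l}(\Sigma_k,\Sigma_j).$$
2. *Suppose $V,W$ are line bundles. The equivariant total symbol map is unique if and only if, in each simple ideal of $\mathfrak g$, either the nilradical of the parabolic is abelian, or the parabolic is the maximal one of type $(C_n,\alpha_1)$ or $(B_n,\alpha_n)$ in Bourbaki's numbering. In all other cases $d_2>0$ or $d_4>0$.*

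For $G/P=\mathbb{RP}^n$ and $V=W$ a density bundle, this recovers the existence, uniqueness and locality assertions of [LO].

**Theorem C (Brylinski's problems).** *Let $G$ be a connected real form of a complex semisimple group, and let $V=W$ be the half-densities on $G/P$. There is a local $G$-equivariant quantization of all smooth symbols such that*
$$Q(a)^t=(-1)^kQ(a),\qquad Q(\bar a)=\overline{Q(a)}\qquad(\deg a=k),\tag{1}$$
*and which sends vector fields to their Lie derivatives. Moreover, every $G$-equivariant quantization of the $G$-finite symbols satisfying (1) extends to such a $Q$.*

These are the axioms of [Br, §4]. As explained there, $Q$ defines a graded $G$-equivariant star product with parity on $\operatorname{Pol}(T^*(G/P))$. The extension statement applies in particular to the preferred quantization constructed in [Br].

All three theorems follow from a vanishing theorem. For a $\mathfrak p$-module $Y$, recall that $H^\bullet(\mathfrak p,\mathfrak l;Y)$ is the cohomology of the complex $\operatorname{Hom}_{\mathfrak l}(\Lambda^\bullet\mathfrak u,Y)$. It has long exact sequences and commutes with directed unions, and $H^0=Y^{\mathfrak p}$.

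**Theorem D.** *If $E$ is admissible and $Y\in\mathcal O^{\mathfrak p}$, then*
$$H^i\bigl(\mathfrak p,\mathfrak l;\,S^k(\mathfrak g/\mathfrak p)\otimes E\otimes Y\bigr)=0\qquad(i>0,\ k\ge0).$$
*In particular, $\operatorname{Ind}(S^k\mathfrak u\otimes E^*)$ is projective in $\mathcal O^{\mathfrak p}$.*

For finite-dimensional $Y$, case (a) amounts to Broer's vanishing theorem on cotangent bundles of flag varieties [Bro]. Quantization of smooth symbols requires infinite-dimensional $Y$.

Besides classical results, the proof uses one recent theorem, due to Davis–Vilonen and Davis–Mason-Brown and stated as (H1) below. We do not obtain a closed formula for $Q$, and admissibility is only a sufficient condition for existence.

## 2. A vanishing theorem for twisted $\mathcal D$-modules

Let $\mathbf G$ be the simply connected complex group with Lie algebra $\mathfrak g$. Let $\mathbf N\subset\mathbf B\subset\mathbf Q\subset\mathbf P$ be the subgroups corresponding to $\mathfrak n\subset\mathfrak b\subset\mathfrak q\subset\mathfrak p$.

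A character $\nu$ of $\mathfrak q$ defines a sheaf $\mathcal D_\nu$ of twisted differential operators on $\mathbf G/\mathbf Q$. We normalize it so that, for integral $\nu$, it acts on $\mathcal O(\nu)=\mathbf G\times_{\mathbf Q}\mathbb C_{-\nu}$. The canonical bundle is $\mathcal O(-2\rho_{\mathfrak q})$.

For real $\nu$ there is a category $\operatorname{MHM}(\mathcal D_\nu)$ of twisted complex mixed Hodge modules [DV, §2]. It is defined using monodromic mixed Hodge modules on the torus bundle $\mathbf G/[\mathbf Q,\mathbf Q]\to\mathbf G/\mathbf Q$. Each object has an underlying $\mathcal D_\nu$-module with a good filtration $F_\bullet$, the Hodge filtration. We use three facts.

**(H1) Vanishing** ([DMB, §1.4]; for full flag varieties, [DV, Theorem 1.3]). *On any partial flag variety $\mathbf G/\mathbf Q$, if $\nu+\rho_{\mathfrak q}$ is dominant and $\mathcal M\in\operatorname{MHM}(\mathcal D_\nu)$, then*
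$$H^i(\mathbf G/\mathbf Q,F_p\mathcal M)=0\quad\text{for all } i>0 \text{ and all } p.$$
The parameter called $\lambda$ in those papers is our $\nu+\rho_{\mathfrak q}$. It is allowed to be singular, and we will need this.

**(H2) Schubert modules.** *For real $\nu$, a coherent $\mathbf N$-equivariant $\mathcal D_\nu$-module has finite length, and its composition factors underlie objects of $\operatorname{MHM}(\mathcal D_\nu)$.*

This is standard. There are finitely many $\mathbf N$-orbits, so the module is holonomic and its simple factors are intermediate extensions from Schubert cells. Over a cell the torus bundle is trivial, and the relevant connection is pulled back from the rank-one local system on the torus determined by $\nu$. That local system is unitary because $\nu$ is real. Its intermediate extension therefore underlies a pure Hodge module.

**(H3) Functoriality** ([Sa], [DV, §2]). *Twisted Hodge modules may be tensored with line bundles, which shifts the twist. They may also be pushed forward along a closed embedding $\iota:X'\to X''$ of smooth varieties, when the twist on $X'$ is the restriction of the twist on $X''$. Up to a shift of grading,*
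$$\operatorname{gr}^F\iota_+\mathcal M\cong\iota_*\Bigl(S(\iota^*T_{X''})\otimes_{S(T_{X'})}\operatorname{gr}^F\mathcal M\otimes\det N_{X'/X''}\Bigr).\tag{2}$$

Formula (2) is the invariant form of the local description $\iota_+\mathcal M=\mathcal M[\partial_1,\dots,\partial_c]$, in which each normal derivative has filtration degree one.

Now put $X=\mathbf G/\mathbf P$ and $X'=\mathbf G/\mathbf Q$, and let $f:X'\to X$ be the projection.

**Proposition 2.1.** *Let $\nu$ be a character of $\mathfrak q$ such that $\nu+\rho_{\mathfrak q}-\rho_{\mathfrak p}$ is dominant. For every coherent $\mathbf N$-equivariant $\mathcal D_\nu$-module $\mathcal M$ on $X'$,*
$$H^i(X',f^*S^kT_X\otimes_{\mathcal O}\mathcal M)=0\qquad(i>0,\ k\ge0).$$

Davis and Vilonen observed that (H1), applied to a line bundle on the diagonal of $\mathbf G/\mathbf B\times\mathbf G/\mathbf B$, recovers Broer's vanishing for full flag varieties. We use the same device with a Hodge module in place of the line bundle.

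*Proof.* By (H2) and induction on length, we may assume that $\mathcal M$ is a Hodge module. Let $\iota:X'\to X'\times X$ be the graph of $f$.

The module $\mathcal M\otimes f^*\omega_X$ has twist $\nu-2\rho_{\mathfrak p}$. This is the restriction along $\iota$ of the twist $(\nu-\rho_{\mathfrak p},-\rho_{\mathfrak p})$. Hence we may form
$$\mathcal N=\iota_+(\mathcal M\otimes f^*\omega_X)\in\operatorname{MHM}\bigl(\mathcal D_{(\nu-\rho_{\mathfrak p},\,-\rho_{\mathfrak p})}\bigr).$$
The product $X'\times X$ is a partial flag variety of $\mathbf G\times\mathbf G$, and
$$(\nu-\rho_{\mathfrak p},-\rho_{\mathfrak p})+(\rho_{\mathfrak q},\rho_{\mathfrak p})=(\nu+\rho_{\mathfrak q}-\rho_{\mathfrak p},\,0)$$
is dominant. By (H1), all $F_p\mathcal N$ are acyclic. Hence so are all $\operatorname{gr}^F_p\mathcal N$.

The normal sequence of a graph splits:
$$\iota^*T_{X'\times X}=d\iota(T_{X'})\oplus f^*T_X .$$
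The determinant of the normal bundle is $f^*\omega_X^{-1}$. Thus (2) gives an isomorphism of $\mathcal O$-modules
$$\operatorname{gr}^F\mathcal N\cong\bigoplus_{k,p}\iota_*\bigl(f^*S^kT_X\otimes_{\mathcal O}\operatorname{gr}^F_p\mathcal M\bigr).$$
Every summand is therefore acyclic. The filtration of $\mathcal M$ is bounded below, so by induction each $f^*S^kT_X\otimes F_p\mathcal M$ is acyclic. Taking the direct limit over $p$ proves the proposition. ∎

## 3. Proof of Theorem D

The idea is to place $Y$ on the double quotient $\mathbf B\backslash\mathbf G/\mathbf Q$ and compute cohomology from each side.

**Step 1: reductions.** By long exact sequences, we may assume that $Y$ is simple and that $E^*=F(\nu)$ is irreducible with highest weight $\nu$. Put $\mathfrak q=\mathfrak p$ in case (a) and $\mathfrak q=\mathfrak b$ in case (b). In both cases $\nu$ is a character of $\mathfrak q$ and $\nu+\rho_{\mathfrak q}-\rho_{\mathfrak p}$ is dominant.

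Let $\mathfrak m\supset\mathfrak h$ be the Levi factor of $\mathfrak q$. For every $\mathfrak p$-module $C$,
$$H^i(\mathfrak p,\mathfrak l;F(\nu)^*\otimes C)\cong H^i(\mathfrak q,\mathfrak m;\mathbb C_{-\nu}\otimes C).\tag{3}$$
In case (a) there is nothing to prove. In case (b) the right side is $H^i(\mathfrak n,C)_\nu$. Its Hochschild–Serre spectral sequence has terms $H^a(\mathfrak n\cap\mathfrak l,H^b(\mathfrak u,C))_\nu$. Since $\nu$ is $\mathfrak l$-dominant, Kostant's theorem [Ko] shows that these vanish for $a>0$. For $a=0$ they equal $\operatorname{Hom}_{\mathfrak l}(F(\nu),H^b(\mathfrak u,C))$. This proves (3).

Put $S=S^k(\mathfrak g/\mathfrak p)$ and take $C=S\otimes Y$. The cochain complex on the right of (3) is zero unless the weights of $Y$ are congruent to $\nu$ modulo the root lattice, so assume that they are. Then $Y$ has real infinitesimal character, and $\mathbb C_{-\nu}\otimes Y$ integrates to a rational $\mathbf Q$-module. For rational $\mathbf Q$-modules, $(\mathfrak q,\mathfrak m)$-cohomology equals rational group cohomology. It remains to prove
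$$H^i(\mathbf Q,S\otimes\mathbb C_{-\nu}\otimes Y)=0\qquad(i>0).\tag{4}$$

**Step 2: localization.** We apply the Beilinson–Bernstein theorem [BB] on the flag variety $\mathbf B\backslash\mathbf G$, identified with $\mathbf G/\mathbf B$ by inversion. It gives a weight $\chi$, with $\chi+\rho$ dominant, such that $\mathcal Y=\mathcal D_\chi\otimes_{U(\mathfrak g)}Y$ satisfies
$$H^0(\mathcal Y)=Y,\qquad H^i(\mathcal Y)=0\quad(i>0).\tag{5}$$
This part of the theorem does not require $\chi+\rho$ to be regular.

Let $D(\mathbf G)$ be the ring of algebraic differential operators on $\mathbf G$. Left and right translations give commuting homomorphisms $L,R:U(\mathfrak g)\to D(\mathbf G)$. The pullback of $\mathcal Y$ to $\mathbf G$ has module of sections
$$A=D(\mathbf G)\otimes_{U(\mathfrak b)\otimes U(\mathfrak g)}(\mathbb C_\chi\otimes Y),$$
where $U(\mathfrak b)$ maps to $D(\mathbf G)$ by $L$ and $U(\mathfrak g)$ by $R$. This is a finitely generated $D(\mathbf G)$-module.

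An element $(x,y)\in\mathfrak b\oplus\mathfrak q$ acts on $A$ by
$$(L_x+R_y)(d\otimes v)=[L_x+R_y,d]\otimes v+d\otimes(x,y)v .$$
It follows that $A'=A\otimes\mathbb C_{(-\chi,-\nu)}$ is a rational $\mathbf B\times\mathbf Q$-module. Descent along $\mathbf G\to\mathbf G/\mathbf Q$ turns $A$ into a coherent $\mathcal D_\nu$-module $\mathcal M$ on $X'$. It is $\mathbf N$-equivariant because $\chi$ vanishes on $\mathfrak n$.

**Step 3: two computations.** Since $\mathbf G$ is affine, the cohomology of a quasi-coherent sheaf on $\mathbf G/\mathbf Q$ is the rational $\mathbf Q$-cohomology of the sections of its pullback to $\mathbf G$. The same holds for $\mathbf B\backslash\mathbf G$. Let $\mathbf B\times\mathbf Q$ act on $S$ through its second factor.

By (5), $H^\bullet(\mathbf B,S\otimes A')$ is concentrated in degree zero, where it equals $S\otimes\mathbb C_{-\nu}\otimes Y$.

By Proposition 2.1,
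$$H^\bullet(\mathbf Q,S\otimes A')=H^\bullet(X',f^*S^kT_X\otimes\mathcal M)\otimes\mathbb C_{-\chi}$$
is also concentrated in degree zero. There it equals $Y'\otimes\mathbb C_{-\chi}$, where
$$Y'=(S\otimes\mathbb C_{-\nu}\otimes A)^{\mathfrak q}.$$
The action $L$ makes $Y'$ a $\mathfrak g$-module. It is $\mathfrak h$-semisimple and locally $\mathfrak b$-finite, so it is a directed union of modules in $\mathcal O^{\mathfrak b}$.

The two Hochschild–Serre spectral sequences for $\mathbf B\times\mathbf Q$ now give
$$H^i(\mathbf Q,S\otimes\mathbb C_{-\nu}\otimes Y)\cong H^i(\mathbf B\times\mathbf Q,S\otimes A')\cong H^i(\mathfrak n,Y')_\chi .$$

**Step 4: dominance.** To show that the last group vanishes for $i>0$, we may replace $Y'$ by a simple module, with highest weight $\eta$ say. Suppose the group is nonzero. The Casselman–Osborne theorem [CaO] says that $\eta+\rho$ is Weyl conjugate to $\chi+\rho$. Since $\chi+\rho$ is dominant, $\chi-\eta$ is a nonnegative combination of positive roots.

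On the other hand, a nonzero $i$-cochain of weight $\chi$ requires $Y'$ to have a weight equal to $\chi$ plus a sum of $i$ positive roots. For $i>0$ this is impossible. This proves (4).

Finally,
$$\operatorname{Hom}_{\mathfrak g}(\operatorname{Ind}(S^k\mathfrak u\otimes E^*),Y)=(S\otimes E\otimes Y)^{\mathfrak p},$$
and the vanishing of $H^1$ makes this functor exact on $\mathcal O^{\mathfrak p}$. ∎

## 4. Proof of Theorem A

We filter universal formulas by their degree in the curvature. Theorem D then removes every obstruction to lifting the principal symbol.

### 4.1. Calculus on a Cartan geometry

For $\xi\in\mathfrak g$, let $\nabla_\xi$ be differentiation along $\omega^{-1}(\xi)$, acting on $C^\infty(\mathcal G,\mathbb C)$. For a word $I=(\xi_1,\dots,\xi_m)$, put $\nabla_I=\nabla_{\xi_1}\cdots\nabla_{\xi_m}$.

The group $P$ acts on functions by $(p\varphi)(z)=\varphi(zp)$. The derivative of this action is $\nabla|_{\mathfrak p}$, and $p\nabla_\xi p^{-1}=\nabla_{\operatorname{Ad}(p)\xi}$. If $(e_c)$ is a basis of $\mathfrak g$, the curvature function $\kappa$ satisfies
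$$[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}-\sum_c\kappa^c(\xi,\eta)\nabla_{e_c}.\tag{6}$$
The curvature term vanishes if $\xi$ or $\eta$ lies in $\mathfrak p$.

A section $s$ of $V$ is an equivariant function $\mathcal G\to V$. Its components $s_v=\langle v,s\rangle$, for $v\in V^*$, satisfy
$$p\,s_v=s_{pv}\quad(p\in P),\qquad\nabla_xs_v=s_{xv}\quad(x\in\mathfrak p).\tag{7}$$
The same applies to a symbol $a\in\Gamma(\Sigma_k)$ and, by regularity, to $\kappa\in\Gamma(K)$.

### 4.2. Universal coefficients

Fix $k$. Consider rules that assign a function on $\mathcal G$ to each regular geometry and each $a\in\Gamma(\Sigma_k)$. Let $\mathcal B$ be the span of the rules
$$(\nabla_{I_1}\kappa_{c_1})\cdots(\nabla_{I_r}\kappa_{c_r})\,\nabla_Ia_t,\qquad r\ge0,\quad c_i\in K^*,\quad t\in\Sigma_k^*.\tag{8}$$
Two expressions define the same element if they agree for all geometries and all $a$.

The space $\mathcal B$ is a $P$-module in our sense, being a quotient of a direct sum of tensor products of copies of $\mathfrak g$, $K^*$ and $\Sigma_k^*$.

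**Lemma 4.1.** *For every $j$, we have $H^1(\mathfrak p,\mathfrak l;\Sigma_j\otimes\mathcal B)=0$.*

*Proof.* Let $\mathcal B^r$ be spanned by the expressions (8) with at least $r$ curvature factors. It is stable under $P$ and under every $\nabla_\xi$.

By (6), the operators $\nabla_\xi$ make $\mathcal B^r/\mathcal B^{r+1}$ a $\mathfrak g$-module. By (6), (7) and the Leibniz rule, this module is a quotient of
$$(\operatorname{Ind}K^*)^{\otimes r}\otimes\operatorname{Ind}\Sigma_k^*.\tag{9}$$
It is therefore a directed union of objects of $\mathcal O^{\mathfrak p}$. Theorem D gives
$$H^1(\mathfrak p,\mathfrak l;\Sigma_j\otimes\mathcal B^r/\mathcal B^{r+1})=0.\tag{10}$$

Using (6) and (7), we can move every letter from $\mathfrak p$ to the right end of its word and eliminate it. This creates no curvature terms. So $\mathcal B^r$ is spanned by expressions whose words have all their letters in $\mathfrak g_{<0}$.

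By regularity, the eigenvalues of $Z$ on $K^*$ are at most $-1$. Hence its eigenvalues on $\Sigma_j\otimes\mathcal B^r$ have real part at most $c-r$, where $c$ does not depend on $r$. Since $Z$ is positive on $\mathfrak u$, for large $r$ we get
$$\operatorname{Hom}_{\mathfrak l}(\mathfrak u,\Sigma_j\otimes\mathcal B^r)=0.$$
Thus $H^1(\mathfrak p,\mathfrak l;\Sigma_j\otimes\mathcal B^r)=0$ for large $r$. Descending induction on $r$, using (10), finishes the proof. ∎

### 4.3. Universal operators

Now allow rules to depend also on $s\in\Gamma(V)$. Let $\mathcal A_j$ be the $P$-module spanned by the rules
$$b\,\nabla_Js_v,\qquad b\in\mathcal B,\quad v\in V^*,\quad |J|\le j,$$
and put $\mathcal A_{-1}=0$.

**Lemma 4.2.** *Taking the principal symbol in $s$ gives an exact sequence of $P$-modules*
$$0\to\mathcal A_{j-1}\otimes W\to\mathcal A_j\otimes W\to\mathcal B\otimes\Sigma_j\to0.\tag{11}$$

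*Proof.* Consider the equivariant surjection
$$\mathcal B\otimes\mathfrak g^{\otimes j}\otimes V^*\to\mathcal A_j/\mathcal A_{j-1},\qquad b\otimes J\otimes v\mapsto b\nabla_Js_v .$$
The space $\mathcal B$ is closed under multiplication by derivatives of the curvature. So by (6), exchanging adjacent letters of $J$ changes the expression by an element of $\mathcal A_{j-1}$. By (7), a word ending in $\mathfrak p$ gives an element of $\mathcal A_{j-1}$. The surjection therefore factors through $\mathcal B\otimes S^j(\mathfrak g/\mathfrak p)\otimes V^*$.

To prove that the induced map is injective, suppose $\sum b_i\otimes m_i$ maps to zero, where $(m_i)$ is a basis of $S^j(\mathfrak g/\mathfrak p)\otimes V^*$. Fix a geometry, a symbol $a$, and a point $z\in\mathcal G$ over $x\in M$. Evaluate at $z$ on sections $s$ whose $(j-1)$-jet at $x$ vanishes.

All elements of $\mathcal A_{j-1}$ give zero on these sections. In the frame $z$, the $j$-jet of such an $s$ is an arbitrary element of $S^j(\mathfrak g/\mathfrak p)^*\otimes V$, and our expression pairs it with $\sum b_i(z)m_i$. Thus every $b_i(z)$ vanishes. Since the geometry, $a$ and $z$ were arbitrary, $b_i=0$ in $\mathcal B$.

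Tensoring the resulting isomorphism with $W$ gives (11). ∎

### 4.4. Construction of $Q$

Lemmas 4.1 and 4.2 give, by induction,
$$H^1(\mathfrak p,\mathfrak l;\mathcal A_{k-1}\otimes W)=0 .$$

The symbol $a$ itself is a $P$-invariant element $\sum_i a_{t_i}\otimes t^i$ of $\mathcal B\otimes\Sigma_k$, where $(t_i)$ and $(t^i)$ are dual bases. By the long exact sequence of (11), it lifts to a $\mathfrak p$-invariant element of $\mathcal A_k\otimes W$. Averaging over the finite component group of $P$ gives a $P$-invariant lift $\sum_i q_i\otimes w_i$. Define
$$Q(a)s=\sum_iq_i(a,s)\,w_i .$$

Invariance under $P$ says exactly that this function $\mathcal G\to W$ is a section of $W$. By construction, $Q(a)$ has order at most $k$ and principal symbol $a$, and the formula has the asserted universal form. This proves Theorem A. ∎

## 5. Proof of Theorem B

On the flat model $\mathcal G=G$, consider the pairing
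$$\langle \xi_1\cdots\xi_m\otimes t,\,a\rangle=(\nabla_{\xi_1}\cdots\nabla_{\xi_m}a_t)(1).\tag{12}$$
It identifies $\operatorname{Ind}\Sigma^*$, equivariantly for $\mathfrak g$ and $P$, with the functionals on sections of a homogeneous bundle $\Sigma$ that depend on a finite jet at the base point. Consequently the $G$-invariant differential operators from $\Sigma$ to a homogeneous bundle $F$ correspond to $(F\otimes\operatorname{Ind}\Sigma^*)^P$; see [ČS, §1.4].

### 5.1. Automatic locality

The following lemma adapts the dilation argument of [LO, §5].

**Lemma 5.1.** *Every linear $\mathfrak g$-equivariant map $T:\Gamma(\Omega,\Sigma)\to\Gamma(\Omega,F)$ is a differential operator. The space of such maps is $(F\otimes\operatorname{Ind}\Sigma^*)^{\mathfrak p}$.*

*Proof.* Identify $\Omega$ with the real nilpotent group $N_-$ opposite to $P$. Use graded exponential coordinates $y_i$ of weights $w_i\ge1$, and trivialize the bundles by $N_-$. Then $Z$ acts on sections of $\Sigma$ as $\mathcal E+Z_\Sigma$, where $\mathcal E=\sum w_iy_i\partial_i$ and $Z_\Sigma$ is a constant diagonalizable matrix.

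Let $m$ be the minimal polynomial of $Z$ on the fibre $F$, and put $\tau(a)=(Ta)(0)$. Equivariance gives $\tau(m(Z)a)=0$ for every section $a$.

If $N>\operatorname{Re}c$, then $\mathcal E-c$ is surjective on the smooth functions vanishing to order at least $N$ at $0$. Indeed, a right inverse is
$$\varphi\longmapsto\int_0^1t^{-c-1}\varphi(t^{w_1}y_1,\dots,t^{w_n}y_n)\,dt .$$
The integral is smooth because each $y$-derivative of $\varphi(t^{w_1}y_1,\dots,t^{w_n}y_n)$ is $O(t^N)$, locally uniformly in $y$.

On each eigenspace of $Z_\Sigma$, the operator $m(Z)$ is a product of operators $\mathcal E-c$. So for large $N$ it is surjective on sections vanishing to order at least $N$. Therefore $\tau$ depends only on the $(N-1)$-jet at $0$.

The conjugates of $T$ by elements of $N_-$ are again $\mathfrak g$-equivariant, so the same holds at every point, with the same $N$. Hence $T$ is a differential operator. Its coefficients are smooth, as one sees by applying it to polynomials.

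Since $T$ commutes with $\mathfrak g_{<0}$, it is $N_-$-invariant. It is thus determined by $\tau$, which is a $\mathfrak p$-invariant element of $F\otimes\operatorname{Ind}\Sigma^*$. Conversely, such an element defines an invariant operator on $G/P^0$, where $P^0$ is the identity component of $P$, and hence a $\mathfrak g$-equivariant operator on $\Omega$. ∎

### 5.2. The dimension formula

Let $F_j$ be the fibre of the homogeneous bundle of differential operators $V\to W$ of order at most $j$. It is a submodule of $W\otimes\operatorname{Ind}V^*$, and it has a filtration with quotients $\Sigma_0,\dots,\Sigma_j$.

Equivariant quantizations of order $k$ exist by Theorem A. By Lemma 5.1 they are differential, and they form an affine space over $(F_{k-1}\otimes\operatorname{Ind}\Sigma_k^*)^{\mathfrak p}$. By Theorem D, this space has dimension
$$\sum_{j<k}\dim(\Sigma_j\otimes\operatorname{Ind}\Sigma_k^*)^{\mathfrak p}.$$

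As an $\mathfrak l$-module, $\operatorname{Ind}\Sigma_k^*\cong S(\mathfrak u^*)\otimes\Sigma_k^*$. Theorem D lets us compute each term as an Euler characteristic:
$$\begin{aligned}\dim(\Sigma_j\otimes\operatorname{Ind}\Sigma_k^*)^{\mathfrak p}&=\sum_i(-1)^i\dim\bigl(\Lambda^i\mathfrak u^*\otimes S(\mathfrak u^*)\otimes\Sigma_j\otimes\Sigma_k^*\bigr)^{\mathfrak l}\\&=\dim\operatorname{Hom}_{\mathfrak l}(\Sigma_k,\Sigma_j).\end{aligned}\tag{13}$$
All these spaces are finite-dimensional because $Z$ is negative on $\mathfrak u^*$. The second equality holds because the Koszul complex $\Lambda^\bullet\mathfrak u^*\otimes S(\mathfrak u^*)$ is an $\mathfrak l$-equivariant resolution of $\mathbb C$. This proves part 1.

### 5.3. Uniqueness

For line bundles, part 1 reads
$$d_k=\sum_{j<k}\dim\operatorname{Hom}_{\mathfrak l}(S^j\mathfrak u,S^k\mathfrak u).$$
So uniqueness holds exactly when no irreducible $\mathfrak l$-module occurs in two different degrees of $S(\mathfrak u)$. This property holds for $\mathfrak g$ if and only if it holds for each simple ideal. We therefore assume that $\mathfrak g$ is simple.

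**The listed cases are unique.**

- If $\mathfrak u$ is abelian, $Z$ acts by $k$ on $S^k\mathfrak u$.
- For $(C_n,\alpha_1)$, $\mathfrak g_1$ is the standard representation of $\mathfrak{sp}_{2n-2}$ and $\dim\mathfrak g_2=1$. The module $S^a\mathfrak g_1\otimes S^b\mathfrak g_2$ is irreducible. Its $\mathfrak{sp}_{2n-2}$-type determines $a$, and its $Z$-eigenvalue is $a+2b$. Together they determine $a+b$.
- For $(B_n,\alpha_n)$, we have $\mathfrak l=\mathfrak{gl}_n$ and $\mathfrak u=\mathbb C^n\oplus\Lambda^2\mathbb C^n$. The partitions occurring in $S^b(\Lambda^2\mathbb C^n)$ have all columns of even length [Ma, I.5]. By Pieri's rule, a partition occurring in $S^a\mathbb C^n\otimes S^b(\Lambda^2\mathbb C^n)$ has exactly $a$ odd columns. Its size is $a+2b$, so it determines $a+b$.

**All other cases are non-unique.** If $\mathfrak g_3\ne0$, the bracket gives a nonzero $\mathfrak l$-map from the summand $\mathfrak g_1\otimes\mathfrak g_2$ of $S^2\mathfrak u$ to $\mathfrak u$. Hence $d_2>0$. So assume $\mathfrak g_2\neq0$ and $\mathfrak g_3=0$.

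Call roots $\alpha,\beta$ of degree one a *good pair* if $\alpha+\beta$ is a root and $\alpha-\beta$ is not. We claim that a good pair forces $d_4>0$.

Let $B$ be the Killing form. Associate to $x\in\mathfrak g_1$ the quadratic form
$$y\longmapsto B\bigl((\operatorname{ad}x)^4y,y\bigr)\qquad(y\in\mathfrak g_{-2}).$$
This defines an $\mathfrak l$-map $S^4\mathfrak g_1\to S^2\mathfrak g_2$. The root vectors $e_{\pm\alpha},e_{\pm\beta}$ generate a simple Lie algebra of rank two with simple roots $\alpha,\beta$. In it, $x=e_\alpha+e_\beta$ is principal nilpotent, and $y=e_{-\alpha-\beta}$ has weight $-4$ for the principal $\mathfrak{sl}_2$. Thus $(\operatorname{ad}x)^4y$ is a nonzero multiple of $e_{\alpha+\beta}$. The map is nonzero, which proves the claim.

It remains to find a good pair. Call the simple roots of degree one *crossed*.

*At least two crossed roots.* Choose two with no crossed node between them in the Dynkin diagram. Let $\alpha$ be one of them, and let $\beta$ be the sum of all the other simple roots on the path joining them, including its other endpoint. This is a good pair.

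*One crossed root $\alpha$, which is long.* This includes the simply laced types. Take a root $\gamma$ of degree two and minimal height. Some simple root can be subtracted from $\gamma$ to give a root, and by minimality it is $\alpha$. Put $\beta=\gamma-\alpha$. Since $\alpha$ is long, the $\alpha$-string through $\beta$ has at most two elements. So $\beta-\alpha$ is not a root.

*One crossed root, which is short.* The cases $(G_2,\alpha_1)$ and $(F_4,\alpha_3)$ have $\mathfrak g_3\ne0$. Apart from the listed exceptions, two cases remain:

- for $(C_n,\alpha_i)$ with $2\le i<n$, take $\alpha=\varepsilon_1-\varepsilon_n$ and $\beta=\varepsilon_2+\varepsilon_n$;
- for $(F_4,\alpha_4)$, take $\alpha=\alpha_4$ and $\beta=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$.

Both are good pairs. This completes the proof of Theorem B. ∎

**Remark.** In each non-unique case, (13) gives a nonzero $\mathfrak g$-equivariant operator between symbols of two different degrees. The two symbol modules therefore share an infinitesimal character, and no element of the centre of $U(\mathfrak g)$ separates them. Theorem A gives existence despite this resonance.

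**Example.** Consider the full flag manifold of $SL_3(\mathbb R)$, or the three-dimensional CR sphere. The weights of $\mathfrak u$ are $\alpha,\beta,\alpha+\beta$. For integers $a,b\ge0$, the weight $a\alpha+b\beta$ occurs in $S^k\mathfrak u$, with multiplicity one, exactly when $\max(a,b)\le k\le a+b$. Hence, for operators from any line bundle to itself,
$$d_k=\sum_{k/2\le j<k}\binom{2j-k+2}{2},\qquad (d_1,d_2,d_3,d_4)=(0,1,3,7).$$

## 6. Proof of Theorem C

Theorem A gives a local $G$-equivariant quantization $Q^0$. We first show that it can be adjusted to take prescribed values on the $G$-finite symbols.

Let $R^k$ be the space of $G$-finite symbols of degree $k$. It is finite-dimensional and consists of real analytic sections [Br, §5]. Let $q$ be a $G$-equivariant quantization of $R^k$. The difference $q-Q^0|_{R^k}$ is a $G$-map $R^k\to\Gamma(F_{k-1})$. By evaluation at the base point, it corresponds to an element of
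$$\bigl(F_{k-1}\otimes(R^k)^*\bigr)^P .$$

The pairing (12) gives a $(\mathfrak g,P)$-map $\operatorname{Ind}\Sigma_k^*\to(R^k)^*$. It is surjective, because an analytic section on the connected manifold $G/P$ is determined by its Taylor series at one point. Its kernel $Y$ lies in $\mathcal O^{\mathfrak p}$.

Theorem D gives $H^1(\mathfrak p,\mathfrak l;F_{k-1}\otimes Y)=0$. After averaging over the components of $P$, we conclude that
$$(F_{k-1}\otimes\operatorname{Ind}\Sigma_k^*)^P\longrightarrow\bigl(F_{k-1}\otimes(R^k)^*\bigr)^P$$
is onto. Thus $q-Q^0|_{R^k}$ is the restriction of an invariant differential operator $\Gamma(\Sigma_k)\to\Gamma(F_{k-1})$. Adding this operator to $Q^0$, in each degree, gives a local equivariant quantization $Q^1$ extending $q$. If no $q$ is prescribed, take $Q^1=Q^0$.

Now average as in [Br]. For $a$ of degree $k$, put
$$Q^2(a)=\tfrac12\bigl(Q^1(a)+(-1)^kQ^1(a)^t\bigr),\qquad Q(a)=\tfrac12\Bigl(Q^2(a)+\overline{Q^2(\bar a)}\Bigr).$$
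These operations preserve locality, equivariance and the principal symbol, and $Q$ satisfies (1). If $q$ satisfies (1), the values on $G$-finite symbols are unchanged.

Finally, for a vector field $\xi$, the difference between $Q(\xi)$ and the Lie derivative along $\xi$ is a multiplication operator. It is skew under transposition, so it vanishes. ∎

## References

- **[BB]** A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981).
- **[BM]** F. Boniver, P. Mathonet, *IFFT-equivariant quantizations*, J. Geom. Phys. 56 (2006).
- **[Bo]** M. Bordemann, *Sur l'existence d'une prescription d'ordre naturelle projectivement invariante*, preprint (2002).
- **[Br]** R. Brylinski, *Equivariant deformation quantization for the cotangent bundle of a flag manifold*, Ann. Inst. Fourier 52 (2002), 881–897. Section numbers refer to arXiv:math/0010258.
- **[Bro]** B. Broer, *Normality of some nilpotent varieties and cohomology of line bundles on the cotangent bundle of the flag variety*, in Lie Theory and Geometry, Birkhäuser, 1994.
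- **[CaO]** W. Casselman, M. S. Osborne, *The $\mathfrak n$-cohomology of representations with an infinitesimal character*, Compositio Math. 31 (1975).
- **[CG]** C. Conley, D. Grantcharov, *Quantization and injective submodules of differential operator modules*, arXiv:1412.8071.
- **[CO]** C. Conley, V. Ovsienko, *Linear differential operators on contact manifolds*, arXiv:1205.6562.
- **[ČS]** A. Čap, J. Slovák, *Parabolic Geometries I*, AMS, 2009.
- **[ČŠ]** A. Čap, J. Šilhan, *Equivariant quantizations for AHS-structures*, Adv. Math. 224 (2010); arXiv:0904.3278.
- **[DLO]** C. Duval, P. Lecomte, V. Ovsienko, *Conformally equivariant quantization: existence and uniqueness*, Ann. Inst. Fourier 49 (1999), 1999–2029.
- **[DMB]** D. Davis, L. Mason-Brown, *Hodge theory, intertwining functors, and the Orbit Method for real reductive groups*, arXiv:2503.14794.
- **[DV]** D. Davis, K. Vilonen, *Unitary representations of real groups and localization theory for Hodge modules*, arXiv:2309.13215.
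- **[Ko]** B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).
- **[Kr]** J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, arXiv:0904.3311.
- **[LO]** P. Lecomte, V. Ovsienko, *Projectively equivariant symbol calculus*, Lett. Math. Phys. 49 (1999); arXiv:math/9809061.
- **[Ma]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- **[MR]** P. Mathonet, F. Radoux, *Existence of natural and conformally invariant quantizations of arbitrary symbols*, arXiv:0811.3710.
- **[Sa]** M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
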